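\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemmaA}{Lemma}
\renewcommand{\thelemmaA}{A.\arabic{lemmaA}}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\def\e{{\rm e}}
\def\d{{\rm d}}
\def\R{\mathbb{R}}
\def\C{{\mathcal C}}
\def\X{{\mathcal X}}
\def\HH{{\mathcal H}}
\def\M{{\mathcal M}}
\def\N{{\mathcal N}}
\def\pt{\partial_t}
\def\ptt{\partial_{tt}}
\def\th{\vartheta}
\def\one{{\mathbf 1}}

\title[Blow-up in nonlinear viscoelasticity]
{Stable blow-up for defocusing nonlinear\\ viscoelastic equations with memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the nonlinear viscoelastic equation with memory
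$$|\pt u|^\rho\ptt u-\Delta\ptt u-\gamma\Delta\pt u-\Delta u
-\int_0^\infty\mu(s)\Delta[u(t)-u(t-s)]\,\d s+f(u)=h$$
on the unit ball of $\R^3$, with $\rho,\gamma\geq0$ and a dissipative nonlinearity
$f(u)\sim|u|^{p-1}u$. The theory of its regular global attractor requires $p\leq5$.
We prove that a growth restriction is unavoidable: for all large $p$, classical
solutions blow up in finite time, although their energy does not increase.
The blow-up is stable under radial perturbations, and it occurs for a dense set of
radial data of finite energy.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model system}
Let $\Omega$ be the unit ball of $\R^3$, and let $\rho,\gamma\geq0$.
In the past history framework of Dafermos~\cite{DAF}, we study the system
\begin{equation}
\label{SYS}
\begin{cases}
\displaystyle
|\pt u|^\rho\ptt u-\Delta\ptt u-\gamma\Delta\pt u-\Delta u
-\int_0^\infty\mu(s)\Delta\eta(s)\,\d s+f(u)=h,\\
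\pt\eta=-\partial_s\eta+\pt u,
\end{cases}
\end{equation}
for real-valued $u$ and $\eta=\eta^t(s)$, with $u_{|\partial\Omega}=0$, $\eta^t(0)=0$ and
$$u(0)=u_0,\qquad \pt u(0)=v_0,\qquad \eta^0=\eta_0.$$
The kernel $\mu\geq0$ is nonincreasing on $\R^+$, of finite mass $\kappa\geq0$.
The force $h\in\C(\overline\Omega)$ is radial and independent of time.
The function $f$ is locally Lipschitz and satisfies, for some $p\geq1$,
\begin{equation}
\label{GROW}
\lim_{|u|\to\infty}\frac{f(u)}{|u|^{p-1}u}=1.
\end{equation}
The pure power $|u|^{p-1}u$ and all monic polynomials of odd degree are covered.
The sign in \eqref{GROW} is the dissipative (or defocusing) one, so the energy of the
system is coercive and nonincreasing.

\subsection{Earlier contributions}
The decay of solutions to the Volterra version of \eqref{SYS} with $f=h=0$ was studied
in~\cite{CCF}, and a global attractor for cubic $f$ and $\rho\in(1,2]$ was found
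in~\cite{AMQ}. Conti, Marchini and Pata proved well-posedness in the energy space for
$\rho\leq4$ and $p\leq5$ in~\cite{CMP1}. In~\cite{CMP2}, which is our starting point, they
obtained for $\gamma=1$, $\rho<4$ and exponentially fading memory a global attractor of
optimal $H^2$-regularity. The viscous term was later removed in~\cite{CMMS}.
The semilinear equation without memory is treated in~\cite{CC,SYD}.
In three dimensions, all these global results need $f$ to grow at most like $u^5$.

There is a good reason to suspect that this restriction is only technical.
If the term $-\Delta\ptt u$ is dropped, the simplest case of \eqref{SYS} is the strongly damped wave equation
\begin{equation}
\label{SDW}
\ptt u-\gamma\Delta\pt u-\Delta u+f(u)=h,\qquad\gamma>0,
\end{equation}
for which the exponent $5$ was also long regarded as critical. Yet strong solutions of
\eqref{SDW} are global without growth conditions (Webb~\cite{WEB}). Moreover, Kalantarov and
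Zelik~\cite{KZ} established uniqueness of energy solutions and the existence of a regular
finite-dimensional attractor for arbitrary $p$. Since $-\Delta\ptt u$ is usually viewed as a
regularizing term, one would expect the same for \eqref{SYS}. To our knowledge, the question
has remained open. The blow-up theorems known for such viscoelastic models concern sources of
the opposite sign (see e.g.\ \cite{LIU}).

Blow-up for defocusing supercritical equations has been established only recently. We mention
the wave systems of Tao~\cite{TAO1}, the Schr\"odinger equation~\cite{MRRS,BCGS}, complex-valued
waves~\cite{SWZ1,BC}, and real-valued waves~\cite{CIP,SWZ2}. Stable blow-up for a Schr\"odinger
equation with a large power, on a twelve-dimensional torus, is obtained in~\cite{OAI}.
These works deal with undamped equations, and none of their results is used here.

\subsection{The result}
We show that the expectation above is wrong.

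\begin{theorem}
\label{MAIN}
For every $\rho\geq0$ there is $p_\rho$ such that the following holds for all $p\geq p_\rho$.
There are data $u_0,v_0\in\C_{\rm c}^\infty(\Omega)$, $\eta_0=0$, arbitrarily small in the
energy norm, whose classical solution to \eqref{SYS} satisfies
$$\lim_{t\uparrow T}\|u(t)\|_{L^\infty}=\infty\qquad\text{for some }T<\infty.$$
Among radial data, blow-up occurs on a set which is open in the uniform norm and dense in the
energy norm.
\end{theorem}

Some comments are in order.

\begin{itemize}
\item For large $p$, system \eqref{SYS} generates no semigroup on the $H^2$-space which contains
the attractor of~\cite{CMP2}. Hence the theory of~\cite{KZ} has no counterpart for \eqref{SYS}.
\smallskip
\item No amount of viscosity or memory helps, since $p_\rho$ is independent of $\gamma$, $\mu$
and $h$. In particular, the theorem applies to
$$\ptt u-\Delta\ptt u-\Delta\pt u-\Delta u+|u|^{p-1}u=0.$$
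\item One threshold $p_\rho$ serves all $\rho\in[0,4]$. Some dependence on $\rho$ is necessary,
because classical solutions are global when $p\leq\max\{5,\rho+1\}$ (Proposition~\ref{GLOBAL}).
\smallskip
\item The threshold given by the proof is very large. We do not settle the range
$\max\{5,\rho+1\}<p<p_\rho$, nonradial perturbations, or the uniqueness of weak solutions after
the blow-up time.
\end{itemize}

The mechanism can be described informally. To leading order the equation reads
$\ptt u=-(-\Delta)^{-1}f(u)$, and for large $p$ the force acts like two stiff walls $u=\pm m$.
When a nondegenerate maximum hits a wall with speed $V$, the contact spreads outwards through
about $\log p$ dyadic shells. Each shell has to be slowed down by an amount of order $V$.
Since the acceleration is a Newtonian potential, the center receives the full impulse of every
shell, and it rebounds with speed of order $V\log p$. It reaches the opposite wall as a
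nondegenerate extremum, narrower by a factor of about $p^{-1/2}$. At this new scale the wall is
higher only by a factor $1+O(p^{-1}\log p)$. The bounces therefore accumulate in finite time.

No self-similar profile or spectral analysis is needed. The proof is an induction on scales,
a general strategy familiar for instance from~\cite{TAO2}.

\subsection*{Plan of the paper}
Section~\ref{SecFS} fixes the notation, and Section~\ref{SecLS} contains the local theory.
The precise statements are given in Section~\ref{SecMR}. We analyze one bounce in
Section~\ref{SecSB}, iterate it in Section~\ref{SecC}, and return to the full system in
Section~\ref{SecP}. Two auxiliary lemmas are proved in the Appendix.

\section{Functional Setting}
\label{SecFS}

\noindent
We write $\|\cdot\|$ for the supremum norm. Let $A=-\Delta$ with Dirichlet conditions and
$G=A^{-1}$. We set
$$X=\{u\in\C(\overline\Omega):u_{|\partial\Omega}=0\},\qquad
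X^1=G\big(\C(\overline\Omega)\big)\subset H^2(\Omega)\cap H_0^1(\Omega),$$
with $X^1$ normed by $\|Au\|$. The spaces of bounded and of regular data are
$$\X=X\times X\times L^2_\mu(\R^+;X),\qquad \X^1=X^1\times X^1\times L^2_\mu(\R^+;X^1),$$
and the energy space is
$$\HH=(H_0^1\cap L^{p+1})\times(H_0^1\cap L^{\rho+2})\times\M,\qquad \M=L^2_\mu(\R^+;H_0^1).$$

Radial functions are viewed as functions of $r=|x|$. If $\phi$ is bounded and radial on a ball,
and extended by zero outside, its Newtonian potential is
\begin{equation}
\label{N1}
\N\phi(r)=\int_0^\infty\frac{\phi(\xi)\xi^2}{\max\{r,\xi\}}\,\d\xi
=\int_r^\infty\Big(\int_0^R\phi(\xi)\xi^2\,\d\xi\Big)\frac{\d R}{R^2}.
\end{equation}
It satisfies $-\Delta\N\phi=\phi$ and
\begin{equation}
\label{N2}
|\N\phi(r)|\leq\min\Big\{\int_0^\infty|\phi|\,\xi\,\d\xi,\ \frac1r\int_0^\infty|\phi|\,\xi^2\,\d\xi\Big\}.
\end{equation}
The potential is nonincreasing if $\phi\geq0$, and it is constant on $[0,R]$ if $\phi$ vanishes
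there. On $\Omega$ we have
\begin{equation}
\label{N3}
G\phi=\N\phi-\int_0^1\phi(\xi)\xi^2\,\d\xi.
\end{equation}
We will often use that a radial $y$ with $k_1\leq\Delta y\leq k_2$ on $[0,r]$ fulfills
$$k_1r^2/6\leq y(r)-y(0)\leq k_2r^2/6,$$
and is nonincreasing there if $k_2\leq0$.

\subsection*{Notation}
We put
$$L=\log p,\qquad \ell=\e^{\sqrt L}.$$
For any fixed $k$, the ratios $L^k/\ell$, $\ell^k/p$ and $p^k\e^{-L^2}$ vanish as $p\to\infty$.
The letters $c,C$ denote positive \emph{absolute} constants, in particular independent of $p$.
In Sections~\ref{SecSB} and~\ref{SecC}, all inequalities are asserted for $p$ beyond an absolute
threshold. Constants which may depend on the parameters of the problem are denoted by $C_*$.

\section{The Local Semiflow}
\label{SecLS}

\noindent
Given $z=(u_0,v_0,\eta_0)\in\X$, the second equation of \eqref{SYS} is solved by
$\eta^t(s)=u(t)-u(t-s)$ for $s\leq t$ and $\eta^t(s)=\eta_0(s-t)+u(t)-u_0$ for $s>t$.
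The memory term is then $A\Pi$, where
\begin{equation}
\label{MEM}
\Pi(t)=\kappa u(t)-\int_0^t\mu(s)u(t-s)\,\d s+\int_t^\infty\mu(s)[\eta_0(s-t)-u_0]\,\d s.
\end{equation}
Let $g(v)=|v|^\rho v/(\rho+1)$. Applying $G$ to the first equation and integrating in time, we get
\begin{equation}
\label{INT}
\pt u+Gg(\pt u)=w,
\end{equation}
with
\begin{equation}
\label{W}
w(t)=v_0+Gg(v_0)-\gamma[u(t)-u_0]-\int_0^t\big[u+\Pi+G(f(u)-h)\big]\,\d s.
\end{equation}
A \emph{solution} on $[0,T)$ is a function $u\in\C^1([0,T),X)$ with $u(0)=u_0$ satisfying \eqref{INT}.

\begin{proposition}
\label{LOCAL}
Every $z\in\X$ gives rise to a unique maximal solution, which belongs to $\C^2([0,T_z),X)$.
If $T_z<\infty$, then $\|u(t)\|$ is unbounded on $[0,T_z)$. If $z\in\X^1$, then
$u\in\C^2([0,T_z),X^1)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{LemJ}, equation \eqref{INT} reads $\pt u=J(w)$, where $J:X\to X$ is of class $\C^1$
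and globally Lipschitz. If $f$ is globally Lipschitz, Picard iteration for
$u=u_0+\int_0^tJ(w)\,\d s$ gives a unique global solution. Truncating $f$ at increasing levels, we
obtain the maximal solution and the blow-up criterion. Since $w\in\C^1([0,T_z),X)$, so is $\pt u$.
Finally,
$$\ptt u+\gamma\pt u+u+\Pi=G\big(h-f(u)-|\pt u|^\rho\ptt u\big)\in\C([0,T_z),X^1).$$
With the right-hand side regarded as given, this linear Volterra equation is uniquely solvable
both in $X$ and in $X^1$. The last claim follows.
\end{proof}

By uniqueness, radial data produce radial solutions. For radial data in $\X^1$, the functions
$u,\pt u,\ptt u$ are $\C^2$ in space and the solution is classical.

For $z\in\X^1$, the Lyapunov functional of~\cite[Section 3]{CMP2},
$$\frac1{\rho+2}\int_\Omega|\pt u|^{\rho+2}
+\frac12\big[\|\nabla u\|_{L^2}^2+\|\nabla\pt u\|_{L^2}^2+\|\eta\|_\M^2\big]
+\int_\Omega\big[F(u)-hu\big],$$
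with $F(u)=\int_0^uf$, is nonincreasing on $[0,T_z)$. This follows by multiplying by $\pt u$,
since right translations are contractions on $\M$. By \eqref{GROW}, the solution stays bounded in
$\HH$ as long as it exists.

\begin{proposition}
\label{GLOBAL}
If $p\leq\max\{5,\rho+1\}$, then $T_z=\infty$ for every $z\in\X^1$.
\end{proposition}

\begin{proof}
Assume $T_z<\infty$, and let $U(t)=1+\sup_{s\leq t}\|u(s)\|$. Write $w=w_1+G\theta$ with
$\theta=-\int_0^tf(u)\,\d s$, so that $\|w_1\|\leq C_*U$. If $p\leq\rho+1$, then
$g^{-1}(\|\theta\|)\leq C_*U$. If $p\leq5$, splitting the Newtonian kernel at an optimal radius and
using the energy bound, we find
$$\|Gf(u)\|\leq C\|f(u)\|_{L^{6/5}}^{4/5}\|f(u)\|^{1/5}\leq C_*U,$$
hence $\|w\|\leq C_*U$. In both cases Lemma~\ref{LemJ} yields $\|\pt u\|\leq C_*U$.
By the Gronwall lemma $U$ is bounded, a contradiction.
\end{proof}

\section{Main Results}
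\label{SecMR}

\noindent
For large $p$, fix a smooth nonincreasing function $\omega$ on $[0,\infty)$ such that
$$\omega(r)=1-r^2\ \text{ on }[0,\ell^{-1}],\qquad \omega(\ell)=1-L^{-1/3},\qquad
\omega=0\ \text{ on }[2\ell,\infty).$$
For $M\geq1$ we define
\begin{equation}
\label{PAR}
m_0=M,\qquad V_0=M^3,\qquad \lambda_0=p^{-1/2}\e^{-L^2/2}M^{(5-p)/2}.
\end{equation}
Then $2\ell\lambda_0<1$, and the datum
$$\zeta_M=\big(m_0\,\omega(|x|/\lambda_0),\,V_0\,\omega(|x|/\lambda_0),\,0\big)$$
is smooth and compactly supported in $\Omega$.

\begin{theorem}
\label{BLOW}
Let $p\geq p_\rho$. Then $\zeta_M\to0$ in $\HH$ as $M\to\infty$. Moreover, for every $\sigma\geq0$
there is $M_\sigma$ with the following property. If $M\geq M_\sigma$ and $z\in\X$ is radial with
$\|z-\zeta_M\|_\X\leq\sigma$, then $T_z\leq M^{-2}$ and, as $t\uparrow T_z$:
\begin{itemize}
\item[(i)] $\|u(t)\|\to\infty$, and the value of $u(t)$ at the origin is unbounded both above and below;
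\item[(ii)] $u(t)$ converges, locally uniformly on $\overline\Omega\setminus\{0\}$, to a function which
is unbounded both above and below;
\item[(iii)] all the limit points of $\log\|u(t)\|/|\log(T_z-t)|$ lie in $[\frac14\nu_p,3\nu_p]$, where
$$\nu_p=\frac{\log p}{p\log\log p}.$$
\end{itemize}
\end{theorem}

Since $\sigma$ is arbitrary, the bump $\zeta_M$ can be added to any radial datum.

\begin{corollary}
\label{DENSE}
Let $p\geq p_\rho$. The set of radial $z\in\X$ with $T_z<\infty$ contains a relatively open subset
$\mathcal U$ such that every radial $z\in\X^1$ is the limit in $\HH$ of elements of
$\mathcal U\cap\X^1$. No datum in $\mathcal U$ has a solution in
$\C^1([0,\infty),H^2(\Omega)\cap H^1_0(\Omega))$.
\end{corollary}

\begin{proof}
Let $\mathcal U$ be the union, over $\sigma>0$ and $M\geq M_\sigma$, of the open balls of radial data
with center $\zeta_M$ and radius $\sigma$. If $z\in\X^1$ is radial, then
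$z+\zeta_M\in\mathcal U\cap\X^1$ for large $M$, and $z+\zeta_M\to z$ in $\HH$. The last claim follows
from the embedding $H^2\cap H_0^1\subset X$ and uniqueness.
\end{proof}

Theorem~\ref{MAIN} is contained in these two statements. The next three sections prove
Theorem~\ref{BLOW}.

\section{A Single Bounce}
\label{SecSB}

\noindent
We work here in rescaled variables, in which the amplitude, the speed and the curvature of the
incoming profile are of order one.

\begin{definition}
Let $y_0,y_1$ be radial $\C^2$ functions on the closed ball of radius $\ell$, and let $\Lambda>0$.
The triple $(y_0,y_1,\Lambda)$ is \emph{admissible} if
\begin{itemize}
\item[(a)] $y_0(0)=1$, and $3\leq-\Delta y_0\leq12$, $|\Delta y_1|\leq L$ on $[0,\ell^{-1}]$;
\item[(b)] $y_0\leq1-\frac12\ell^{-2}$ on $[\ell^{-1},\ell]$;
\item[(c)] $y_0\geq1-L^{-1/3}$ and $|y_1-1|\leq\frac1{10}$ on $[0,\ell]$;
\item[(d)] $p^{-2}\leq\e^{L^2}\Lambda\leq p^{-1/2}$.
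\end{itemize}
\end{definition}

For such a triple we define $\th$ by $\Lambda\th^{p+1}=\e^{-L^2}$. Thus
\begin{equation}
\label{THETA}
p^{1/2}\leq\th^{p+1}\leq p^2,\qquad 1<\th\leq1+3L/p.
\end{equation}
Let $\tau\in[0,1]$, and let $y=y(t,r)$ solve on $[0,\tau]\times[0,\ell]$
\begin{equation}
\label{BOUNCE}
\ptt y=-\N\phi+b(t),\qquad y(0)=y_0,\qquad\pt y(0)=y_1.
\end{equation}
We assume that $\phi$ and $b$ are continuous, and that
\begin{gather}
\label{WALL}
|\phi|\leq2\Lambda|y|^p,\qquad 0.99\,\Lambda y^p\leq\phi\leq1.01\,\Lambda y^p\quad\text{where }y>1,\\
\label{SIDE}
\int_0^\tau|b(t)|\,\d t\leq\frac1{10},\qquad y\geq-\th.
\end{gather}

\begin{proposition}
\label{ONE}
Let $(y_0,y_1,\Lambda)$ be admissible, and let \eqref{BOUNCE}--\eqref{SIDE} hold.
\begin{itemize}
\item[(i)] We have
$$\tau\leq C/L,\qquad|\pt y|\leq CL,\qquad|y|\leq C,\qquad
\int_0^\tau\!\!\int_0^\ell|\phi|r^2\,\d r\,\d t\leq13\ell.$$
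\item[(ii)] Assume in addition that $\min_ry(\tau,r)=-\th$. Then $\tau\geq c/L$ and $y(\tau,0)=-\th$.
The number $V=-\pt y(\tau,0)$ lies in $[cL,CL]$, and there is $\lambda>0$ with
$cL/p\leq\lambda^2\leq CL^7/p$ such that
\begin{equation}
\label{NEW}
\Big(-\frac{y(\tau,\lambda\,\cdot)}{\th},\ -\frac{\pt y(\tau,\lambda\,\cdot)}{V},\
\frac{\Lambda\th^{p+1}\lambda^2}{V^2}\Big)
\end{equation}
is admissible. Besides,
\begin{equation}
\label{MARGIN}
y(\tau,\cdot)\geq-1+L^{-2/3}\ \text{ on }[\ell\lambda,\ell],\qquad
y(\tau,\cdot)\leq1-L^{-2/3}\ \text{ on }[0,\ell^{-2}].
\end{equation}
\end{itemize}
\end{proposition}

We first isolate the part of the force exerted by the upper wall, namely
$\psi=\phi\one_{\{y>1\}}\geq0$. The remainder is negligible:
\begin{equation}
\label{REM}
|\phi-\psi|\leq2\Lambda\th^p\leq2\e^{-L^2}.
\end{equation}
We define
$$q=\int_0^t\psi\,\d s,\qquad Q(t,R)=\int_0^Rq(t,r)r^2\,\d r,\qquad K=\N q,\qquad
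\Psi=\int_0^tK\,\d s,$$
and $Y=y+\Psi$. The functions $K$ and $\Psi$ are nonnegative and nonincreasing in $r$.
Since $\ptt Y=b-\N(\phi-\psi)$, we have
\begin{equation}
\label{Y1}
\tfrac12\leq\pt Y\leq\tfrac32\ \text{ on }[0,\ell],\qquad|\Delta\pt Y|\leq L+1\ \text{ on }[0,\ell^{-1}].
\end{equation}
By (a) and (b),
\begin{equation}
\label{Y2}
y\leq Y\leq1-\tfrac12\min\{r,\ell^{-1}\}^2+\tfrac32t.
\end{equation}
Consequently, for every $R\leq\ell^{-1}$,
\begin{equation}
\label{SUPP}
\psi(t,r)=0\qquad\text{if }r\geq R\text{ and }t\leq R^2/4.
\end{equation}
Next, \eqref{WALL} allows us to compare the values of $\psi$ at two points $P_1,P_2$. For
$\delta\in[0,3]$,
\begin{equation}
\label{COMP}
y(P_1)\leq y(P_2)+\delta/p\quad\Rightarrow\quad\psi(P_1)\leq1.03\,\e^\delta\psi(P_2)+1.
\end{equation}
Indeed, if $y(P_2)>1$ we use $(1+\delta/p)^p\leq\e^\delta$. Otherwise,
$\psi(P_1)\leq2\Lambda\e^3\leq1$.

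Finally, we set
$$a=p^{-1/2},\qquad r_*=8La,\qquad t_*=2Lr_*^2=128L^3/p.$$
From (a) and \eqref{Y1},
\begin{equation}
\label{Y3}
-13\leq\Delta Y\leq0\qquad\text{for }r\leq\ell^{-1},\ t\leq t_*.
\end{equation}
All times below are understood to be at most $\tau$.

\begin{proof}[Proof of Proposition~\ref{ONE}(i)]
\emph{Step 1: upper bound on $Q$.}
Since $\pt y\leq\frac32-K$, Lemma~\ref{LemE} applies on $[0,\ell]$. With
$\Phi(y)=\frac\Lambda{p+1}(y_+^{p+1}-1)_+$, it gives
\begin{equation}
\label{QUP}
Q(t,R)\leq12R,\qquad\int_0^R\Phi(y(t,r))r^2\,\d r\leq9R,\qquad\text{for }R\leq\ell.
\end{equation}
Together with \eqref{REM}, this proves the last estimate in (i).

\smallskip
\noindent\emph{Step 2: lower bound on $Q$.} We claim that
\begin{equation}
\label{QLOW}
Q(t,R)\geq R/64\qquad\text{if }r_*\leq R\leq\ell^{-1}\text{ and }t\geq R^2/4.
\end{equation}
By monotonicity we may take $t=R^2/4$. Condition (d) implies $\Phi(1+2L^2/p)\geq\e^{L^2/4}$.
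As $R^2\geq1/p$, the second bound in \eqref{QUP} provides $r\in[R/16,R/8]$ with
$y(t,r)\leq1+2L^2/p$. At this point
$$Y(t,r)\geq1-2r^2+\tfrac12t\geq1+\tfrac3{32}R^2.$$
Since $2L^2/p=r_*^2/32$, we deduce that $\Psi(t,r)\geq R^2/16$. On the other hand, \eqref{SUPP} and
\eqref{N2} give
$$\Psi(t,r)\leq t\,Q(t,R)/r\leq4R\,Q(t,R),$$
and the claim follows.

\smallskip
\noindent\emph{Step 3: duration of the bounce.}
By \eqref{N1} and \eqref{QLOW},
\begin{equation}
\label{KLOW}
K(t,0)\geq\frac1{64}\log\frac1{\ell r_*}\geq\frac L{200}\qquad\text{for }t\geq\ell^{-2}.
\end{equation}
Hence $-2\leq y(\tau,0)\leq1+\frac32\tau-\frac L{200}(\tau-\ell^{-2})$, which yields $\tau\leq C/L$.
By \eqref{Y1}, it follows that
\begin{equation}
\label{Y4}
|\Delta Y|\leq C\qquad\text{on }[0,\tau]\times[0,\ell^{-1}].
\end{equation}

\smallskip
\noindent\emph{Step 4: the core leaves the wall.}
For $t\geq t_*/2$, we can use \eqref{QLOW} for all $R\in[r_*,\sqrt Lr_*]$. Thus
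$K(t,r)\geq\frac1{128}\log L\geq3$ for $r\leq r_*$. Recalling \eqref{Y2}, we obtain
\begin{equation}
\label{LEAVE}
\Psi(t,r)\geq\tfrac32t\quad\text{and}\quad\psi(t,r)=0,\qquad\text{for }r\leq r_*,\ t\geq t_*.
\end{equation}

\smallskip
\noindent\emph{Step 5: upper bound on $q$.}
Let $r\leq r'\leq a$ and $t\leq t_*$. By \eqref{Y3} and the monotonicity of $\Psi$,
$$y(t,r)-y(t,r')\leq Y(t,r)-Y(t,r')\leq\tfrac{13}6a^2\leq3/p.$$
In view of \eqref{COMP} and \eqref{LEAVE}, we have $q(t,r)\leq Cq(t,r')+1$ for all $t$. Averaging over
$r'\in[a/2,a]$ and using \eqref{QUP}, we find
\begin{equation}
\label{qUP}
q(t,r)\leq Ca^{-3}Q(t,a)+1\leq Cp\qquad\text{for }r\leq a/2.
\end{equation}
Therefore $Q(t,R)\leq C\min\{pR^3,R,\ell\}$ for every $R$. Then \eqref{N1} gives
\begin{equation}
\label{KUP}
K(t,0)\leq CL,\qquad K(t,0)-K(t,r)\leq C\big(1+\log_+(r/a)\big).
\end{equation}
So $|\pt y|\leq CL$, and $|y|\leq C$ because $\tau\leq C/L$.
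\end{proof}

\begin{proof}[Proof of Proposition~\ref{ONE}(ii)]
At some radius, $y$ has gone from a positive value to $-\th$ with speed at most $CL$. Hence
$\tau\geq c/L$, which is much larger than $\ell^{-2}$ and $t_*$. The bounds on
$V=K(\tau,0)-\pt Y(\tau,0)$ follow from \eqref{KLOW} and \eqref{KUP}. Set $q_0=q(t_*,0)$.

\smallskip
\noindent\emph{Step 6: lower bound on $q_0$.}
By \eqref{LEAVE}, there is a first time $t'\leq t_*$ with $\Psi(t',0)=1/p$. For $t\leq t'$, the
function $\psi$ is supported in $r\leq2\sqrt{t_*}$ by \eqref{SUPP}. In this region \eqref{Y3} gives
$$y(t,r)\leq Y(t,r)\leq Y(t,0)\leq y(t,0)+1/p.$$
Thus $q(t',\cdot)\leq3q_0+1$ by \eqref{COMP}, and
$$1/p\leq t_*K(t',0)\leq2t_*^2(3q_0+1).$$
Together with \eqref{qUP}, this shows that
\begin{equation}
\label{q0}
cpL^{-6}\leq q_0\leq Cp.
\end{equation}

\smallskip
\noindent\emph{Step 7: the new profile near the center.}
Let $a_1=aL^{-2}$ and $r\leq a_1$. For $t\leq t_*$, by \eqref{Y3} and \eqref{qUP},
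$$|\Delta y|=\Big|\Delta Y+\int_0^tq\,\d s\Big|\leq CL^3,\qquad\text{hence}\qquad
|y(t,r)-y(t,0)|\leq\frac C{pL}.$$
We apply \eqref{COMP} in both directions with $\delta=C/L$. Recalling \eqref{LEAVE} and \eqref{q0}, we get
$$0.95\,q_0\leq q(t,r)\leq1.05\,q_0\qquad\text{for }t\geq t_*.$$
Since $t_*/\tau\to0$ and $\tau q_0\to\infty$ as $p\to\infty$, estimates \eqref{Y1} and \eqref{Y4} lead to
\begin{equation}
\label{LAP}
0.9\,\tau q_0\leq\Delta y(\tau,r)\leq1.1\,\tau q_0,\qquad|\Delta\pt y(\tau,r)|\leq2q_0,
\qquad\text{for }r\leq a_1.
\end{equation}
We now define $\lambda$ by
$$\lambda^2=\frac{6\th}{\tau q_0}.$$
Its bounds follow from \eqref{q0}. They imply $\lambda/\ell\leq a_1$ and
$r_*\leq\ell\lambda\leq\ell^{-2}$.

\smallskip
\noindent\emph{Step 8: the new profile away from the center.}
Write
$$\Gamma(r)=y(\tau,r)-y(\tau,0)=S(r)+E(r),$$
where $S(r)=\Psi(\tau,0)-\Psi(\tau,r)$ is nondecreasing and $E(r)=Y(\tau,r)-Y(\tau,0)$. By \eqref{Y4},
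(c) and \eqref{Y1},
$$|E|\leq C\ell^{-2}\ \text{ on }[0,\ell^{-1}],\qquad E\geq-2L^{-1/3}\ \text{ on }[0,\ell].$$
Using \eqref{QLOW} for $t\geq\tau/2$, we have
$$S(r)\geq\frac cL\log\frac r{r_*}\qquad\text{for }r_*\leq r\leq\ell^{-1}.$$
In particular, $S(\ell\lambda)\geq cL^{-1/2}$ and $S(\ell^{-1})\geq c$. Moreover, \eqref{LAP} and
\eqref{q0} give
$$S(a_1)\geq c\,\tau q_0a_1^2-C\ell^{-2}\geq cL^{-11}.$$
Collecting these facts,
\begin{equation}
\label{GAP}
\Gamma(r)\geq
\begin{cases}
0.9\,\th\,(r/\lambda)^2&\text{on }[0,a_1],\\
cL^{-11}&\text{on }[a_1,\ell],\\
cL^{-1/2}&\text{on }[\ell\lambda,\ell].
\end{cases}
\end{equation}
So the minimum of $y(\tau,\cdot)$ is attained at the origin, that is, $y(\tau,0)=-\th$.

We can now check that \eqref{NEW} is admissible. Condition (a) follows from \eqref{LAP}, because
$\lambda^2\tau q_0/\th=6$ and
$$2q_0\lambda^2/V=12\th/(\tau V)\leq C.$$
Condition (b) follows from \eqref{GAP}. For $r\leq\ell\lambda$ we have $\log_+(r/a)\leq C\sqrt L$, so
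\eqref{KUP} yields
$$\Gamma(r)\leq CL^{-1/2},\qquad|\pt y(\tau,r)+V|\leq C\sqrt L\leq V/10.$$
This is (c). Condition (d) holds since $c/(pL)\leq\lambda^2/V^2\leq CL^5/p$.

The first inequality in \eqref{MARGIN} is a consequence of \eqref{GAP} and \eqref{THETA}. For the
second one, let $r\leq\ell^{-2}$. By \eqref{QLOW},
$$\Psi(\tau,r)\geq\frac\tau2\int_{\ell^{-2}}^{\ell^{-1}}\frac{\d R}{64R}\geq cL^{-1/2},$$
while $Y(\tau,r)\leq1+C/L$.
\end{proof}

\section{The Cascade}
\label{SecC}

\noindent
With the parameters \eqref{PAR}, let $y$ solve on $[0,T]\times[0,1]$ the problem
\begin{equation}
\label{RED}
\ptt y=-\N\phi,\qquad y(0,r)=m_0\,\omega(r/\lambda_0),\qquad\pt y(0,r)=V_0\,\omega(r/\lambda_0).
\end{equation}
Here $\phi$ is \emph{any} continuous function such that
\begin{equation}
\label{INCL}
|\phi|\leq2|y|^p,\qquad0.99\leq\frac\phi{|y|^{p-1}y}\leq1.01\quad\text{where }|y|\geq M.
\end{equation}
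This freedom will absorb all the other terms of \eqref{SYS}, as well as the perturbation of the data.

\begin{proposition}
\label{CASC}
There are times $0=t_0<\dots<t_n\leq T$ and positive numbers $m_k,V_k,\lambda_k$ with the following
properties. For $0\leq k<n$,
\begin{gather}
\label{C1}
p^{1/2}\leq\Big(\frac{m_{k+1}}{m_k}\Big)^{p+1}\leq p^2,\qquad
cL\leq\frac{V_{k+1}}{V_k}\leq CL,\qquad\frac{\lambda_{k+1}}{\lambda_k}\leq p^{-1/3},\\
\label{C2}
t_{k+1}-t_k\geq\frac{c\,m_k}{LV_k}.
\end{gather}
For $0\leq k\leq n$, with the convention $t_{n+1}=T$ and $\lambda_{n+1}=0$,
\begin{gather}
\label{C3}
T-t_k\leq\frac{Cm_k}{LV_k},\\
\label{C4}
(-1)^ky(t_k,0)=m_k,\qquad(-1)^ky(t,\ell\lambda_k)\geq m_k/2\quad\text{for }t\geq t_k,\\
\label{C5}
|y|\leq Cm_k,\quad|\pt y|\leq CLV_k\qquad\text{if }t\leq t_{k+1}\text{ or }r\geq\ell\lambda_{k+1}.
\end{gather}
Moreover,
\begin{equation}
\label{C6}
|y|+|\pt y|\leq\frac{CV_0\ell\lambda_0}r\ \text{ for }r\geq\ell\lambda_0,\qquad
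\int_0^T\!\!\int_0^1|\phi|r^2\,\d r\,\d t\leq31V_0\ell\lambda_0.
\end{equation}
If the solution is extended to a longer interval, the numbers $t_k,m_k,V_k,\lambda_k$ with $k\leq n$
do not change.
\end{proposition}

\begin{proof}
Given $t_k,m_k,V_k,\lambda_k$ with $m_k\geq M$, we call \emph{$k$-th frame} the rescaling
\begin{align*}
\hat y(t,r)&=\frac{(-1)^k}{m_k}\,y\Big(t_k+\frac{m_k}{V_k}t,\lambda_kr\Big),\\
\hat\phi(t,r)&=(-1)^k\frac{m_k\lambda_k^2}{V_k^2}\,\phi\Big(t_k+\frac{m_k}{V_k}t,\lambda_kr\Big).
\end{align*}
Then $\ptt\hat y=-\N\hat\phi$, and \eqref{WALL} holds with $\Lambda_k=m_k^{p+1}\lambda_k^2/V_k^2$.
For $r\leq\ell$ the equation has the form \eqref{BOUNCE}, with
$$b(t)=-\int_\ell^{1/\lambda_k}\hat\phi(t,\xi)\xi\,\d\xi.$$
The initial triple in the $0$-th frame is $(\omega,\omega,\e^{-L^2}/p)$, which is admissible.

\smallskip
\noindent\emph{Step 1: the induction scheme.}
Suppose that $t_0<\dots<t_n\leq T$ have been found, and that the initial triple is admissible in each
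frame $k\leq n$. Suppose also that, for $k<n$, Proposition~\ref{ONE}(ii) applies in the $k$-th frame on
the interval corresponding to $[t_k,t_{k+1}]$, and that its output $\th,V,\lambda$ defines
\begin{equation}
\label{NEXT}
m_{k+1}=\th m_k,\qquad V_{k+1}=VV_k,\qquad\lambda_{k+1}=\lambda\lambda_k.
\end{equation}
In particular, \eqref{C1} and \eqref{C2} hold.

Each bounce leaves behind a shell which keeps exerting a force on the center. To control these
forces, we put $I_{-1}=[\ell\lambda_0,1]$ and $I_k=[\ell\lambda_{k+1},\ell\lambda_k]$ for $0\leq k<n$.
For $-1\leq k<n$ we define
$$\alpha_k(t)=\int_{t_{k+1}}^t\int_{I_k}|\phi|r\,\d r\,\d s,\qquad
\beta_k(t)=\int_{t_{k+1}}^t\int_{I_k}|\phi|r^2\,\d r\,\d s.$$
The last part of the inductive hypothesis is that the inequalities
\begin{equation}
\label{BOOT}
\beta_{-1}\leq\tfrac1{20}V_0\ell\lambda_0,\qquad
\alpha_k\leq L^{2/3}V_k,\quad\beta_k\leq14V_k\ell\lambda_k\quad(0\leq k<n)
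\end{equation}
hold at time $t_n$. All of this is true for $n=0$.

Let $\th_n$ be associated with $\Lambda_n$ as in Section~\ref{SecSB}, and let $t'\geq t_n$ be the
first time at which one of the following events occurs:
\begin{itemize}
\item[(E1)] $t=t_n+m_n/V_n$;
\item[(E2)] equality holds in one of the inequalities \eqref{BOOT};
\item[(E3)] $\min_{r\leq\ell\lambda_n}(-1)^ny(t,r)=-\th_nm_n$;
\item[(E4)] $t=T$.
\end{itemize}
We will exclude (E1) and (E2). From now on $\alpha_k,\beta_k$ are evaluated at $t'$.

\smallskip
\noindent\emph{Step 2: consequences of \eqref{BOOT}.}
We have $\alpha_{-1}\leq\beta_{-1}/(\ell\lambda_0)\leq V_0/20$. Since $V_{j+1}\geq cLV_j$,
\begin{equation}
\label{OUT}
\sum_{j=-1}^{k-1}\alpha_j\leq\frac{V_k}{10}\qquad\text{for }0\leq k\leq n.
\end{equation}
This says that, in the $k$-th frame, $\int|b|\,\d t\leq\frac1{10}$ over the whole interval
corresponding to $[t_k,t']$. In particular, Proposition~\ref{ONE}(i) applies in the $n$-th frame up to
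$t'$. Hence $t'-t_n\leq Cm_n/(LV_n)$, and (E1) does not occur.

By \eqref{C1}, both $m_j/V_j$ and $V_j\lambda_j$ decrease geometrically, with ratios that vanish as
$p\to\infty$. Summing over $j\geq k$ the estimates of Proposition~\ref{ONE}(i) and those on $\beta_j$,
we obtain for $0\leq k\leq n$
\begin{equation}
\label{IN}
t'-t_k\leq\frac{Cm_k}{LV_k},\qquad
\int_{t_k}^{t'}\!\!\int_0^{\ell\lambda_k}|\phi|r^2\,\d r\,\d t\leq30V_k\ell\lambda_k.
\end{equation}

\smallskip
\noindent\emph{Step 3: the old shells barely move.}
Fix $0\leq k<n$ and work in the $k$-th frame. Let $\tau$ and $\tau'$ correspond to $t_{k+1}$ and $t'$,
and let $\th,V,\lambda$ be as in \eqref{NEXT}. The shell $I_k$ becomes $[\ell\lambda,\ell]$. By
\eqref{IN}, applied with $k+1$ in place of $k$,
\begin{equation}
\label{IN2}
\tau'-\tau\leq\frac C{L^2},\qquad
\int_\tau^{\tau'}\!\!\int_0^{\ell\lambda}|\hat\phi|r^2\,\d r\,\d t\leq30V\ell\lambda.
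\end{equation}
Let $(t,r)\in[\tau,\tau']\times[\ell\lambda,\ell]$. We split the force into the parts lying outside
the shell, in the shell, and inside it. Using \eqref{N2} with \eqref{OUT}, \eqref{BOOT} and
\eqref{IN2}, respectively, we get
$$|\pt\hat y(t,r)-\pt\hat y(\tau,r)|\leq\frac1{10}+L^{2/3}+\frac{30V\ell\lambda}r\leq CL.$$
Consequently,
\begin{equation}
\label{FROZEN}
|\pt\hat y(t,r)|\leq CL,\qquad|\hat y(t,r)-\hat y(\tau,r)|\leq C/L.
\end{equation}
Comparing with \eqref{MARGIN}, we see that for $t\in[\tau,\tau']$
\begin{equation}
\label{ZONE}
\hat y\geq-1\ \text{ on }[\ell\lambda,\ell],\qquad\hat y\leq1\ \text{ on }[\ell\lambda,\ell^{-2}].
\end{equation}

\smallskip
\noindent\emph{Step 4: the old shells exert little force.}
We stay in the same frame. Put $\psi=\hat\phi\one_{\{\hat y>1\}}$ and $I=[\ell^{-2},\ell]$.
By \eqref{REM} and \eqref{ZONE}, we have $|\hat\phi-\psi|\leq2\e^{-L^2}$ on the set
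$$D=\big([0,\tau]\times[0,\ell]\big)\cup\big([\tau,\tau']\times[\ell\lambda,\ell]\big),$$
which contains $[0,\tau']\times I$. On the second rectangle, $\psi$ vanishes unless $r\in I$.

Let $q=\one_I\int_0^t\psi\,\d s$. In the identity
$\pt\hat y(t)=\pt\hat y(0)-\int_0^t\N\hat\phi\,\d s$, we separate the contributions of the region
$r>\ell$, of $D$, and of $[\tau,\tau']\times[0,\ell\lambda]$. Since $\psi\geq0$ and $\tau'\leq1$, we
find on $[0,\tau']\times I$
$$\pt\hat y\leq\frac{11}{10}+\frac1{10}+\ell^2\e^{-L^2}+30V\ell^3\lambda-\N q\leq\frac32-\N q.$$
Lemma~\ref{LemE} then gives $\int_0^Rq\,r^2\,\d r\leq12R$ for $R\in I$. The integral vanishes for
$R\leq\ell^{-2}$, and it is constant for $R\geq\ell$. By \eqref{N1},
$$\int_Iq\,r\,\d r=\N q(0)\leq12\log\ell^3+12=36\sqrt L+12.$$
Adding the contribution of $\hat\phi-\psi$ and scaling back, we arrive at
$$\alpha_k\leq(36\sqrt L+13)V_k<L^{2/3}V_k,\qquad
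\beta_k\leq(12\ell+1)V_k\lambda_k<14V_k\ell\lambda_k.$$

\smallskip
\noindent\emph{Step 5: the exterior region.}
We work in the $0$-th frame, with $r\geq\ell$. By \eqref{N2}, \eqref{BOOT} and \eqref{IN}, up to the
time corresponding to $t'$,
\begin{equation}
\label{EXT}
|\pt\hat y-\omega|\leq\frac{31\ell}r,\qquad|\hat y-\omega|\leq\frac{C\ell}{Lr}.
\end{equation}
Since $\omega\leq1-L^{-1/3}$ on $[\ell,2\ell]$ and $\omega=0$ beyond, we have
$|\hat y|\leq\min\{1,2\ell/r\}$. Therefore
$$\frac{\beta_{-1}}{V_0\lambda_0}\leq2\Lambda_0\int_\ell^\infty\min\{1,2\ell/r\}^pr^2\,\d r
\leq C\e^{-L^2}\ell^3<\frac\ell{20}.$$
Together with Step 4, this excludes (E2).

\smallskip
\noindent\emph{Step 6: conclusion.}
If (E3) occurs at $t'$, we set $t_{n+1}=t'$ and apply Proposition~\ref{ONE}(ii). We define the new
parameters by \eqref{NEXT}, so that \eqref{NEW} is precisely the initial triple in the $(n+1)$-th
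frame. As $\alpha_n(t_{n+1})=\beta_n(t_{n+1})=0$, the inductive hypothesis holds for $n+1$.

This can happen only finitely many times, because $m_k$ grows geometrically while $y$ is bounded. In
the end $t'=T$. Then \eqref{C3} and \eqref{C6} follow from \eqref{IN}, \eqref{BOOT} and \eqref{EXT}.
Estimate \eqref{C5} follows from Proposition~\ref{ONE}(i), \eqref{FROZEN} and \eqref{EXT}. Concerning
\eqref{C4}, admissibility gives
$$(-1)^ky(t_k,\ell\lambda_k)\geq(1-L^{-1/3})m_k.$$
The radius $\ell\lambda_k$ belongs to $I_{k-1}$, so this value later changes by at most $Cm_k/L$, by
\eqref{FROZEN} or \eqref{EXT}. Finally, the $t_k$ are first hitting times, and the other parameters are
determined by the solution up to $t_k$. Hence they do not depend on $T$.
\end{proof}

\section{Proof of the Blow-up Theorem}
\label{SecP}

\noindent
We choose $p_\rho\geq6\rho+18$ beyond the absolute threshold of the last two sections, and so large
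that
\begin{equation}
\label{PRHO}
(CL)^{\rho+1}p^{-2/3}\leq\tfrac12\qquad\text{for }p\geq p_\rho,
\end{equation}
with $C$ as in \eqref{C1}. In this section $C_*$ may depend on $p,\rho,\gamma,\kappa,f,h,\sigma$, but
not on $M$, $z$ or $T$.

\begin{proof}[Proof of Theorem~\ref{BLOW}]
Let $\bar u_0,\bar v_0$ be the first two components of $\zeta_M$. By scaling,
$$\|\nabla\bar u_0\|_{L^2}^2+\|\nabla\bar v_0\|_{L^2}^2+\|\bar u_0\|_{L^{p+1}}^{p+1}
\leq C_*M^6\lambda_0,\qquad
\|\bar v_0\|_{L^{\rho+2}}^{\rho+2}\leq C_*M^{3\rho+6}\lambda_0^3.$$
Both bounds vanish as $M\to\infty$, so $\zeta_M\to0$ in $\HH$. We also note that
\begin{equation}
\label{SMALL}
V_0^{\rho+1}\lambda_0\leq M^{3\rho+3+(5-p)/2}\leq1.
\end{equation}

\smallskip
\noindent\emph{Step 1: reduction to \eqref{RED}.}
By \eqref{GROW}, there is $s_0>\sigma+1$ such that
$$0.99\leq\frac{f(s)}{|s'|^{p-1}s'}\leq1.01\qquad\text{whenever }|s|\geq s_0,\ |s-s'|\leq\sigma+1.$$
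Let $\chi:\R\to[0,1]$ be continuous, with $\chi(s)=0$ for $|s|\leq s_0$ and $\chi(s)=1$ for
$|s|\geq s_0+1$. We write $f=f_0+f_1$ with $f_0=\chi f$, so that $f_1$ is bounded.

Let $M\geq s_0+\sigma+2$, and let $u$ be the solution with datum $z$. We set $\phi=f_0(u)$ and
\emph{define} $y$ on $[0,T_z)\times[0,1]$ by \eqref{RED}. Initially $|u-y|\leq\sigma$. Let $T<T_z$ be
such that
\begin{equation}
\label{CLOSE}
|u-y|\leq\sigma+1\qquad\text{on }[0,T]\times[0,1].
\end{equation}
Then \eqref{INCL} holds, and Proposition~\ref{CASC} applies. From \eqref{C1}, \eqref{C3} and \eqref{C5},
\begin{equation}
\label{L1}
T\leq M^{-2},\qquad\int_0^T\|y(t)\|\,\d t\leq C\sum_k\frac{m_k^2}{V_k}\leq\frac CM.
\end{equation}
Since $m_k\leq V_k$, estimates \eqref{C5} and \eqref{C6} give, for every $t\leq T$,
\begin{equation}
\label{KATO}
\begin{aligned}
\int_0^1\big(|y|+|\pt y|\big)^{\rho+1}r\,\d r
&\leq(CV_0)^{\rho+1}\ell\lambda_0+\sum_k(CLV_k)^{\rho+1}(\ell\lambda_k)^2\\
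&\leq C_*.
\end{aligned}
\end{equation}
In the last step we used \eqref{C1}, \eqref{PRHO} and \eqref{SMALL}.

\smallskip
\noindent\emph{Step 2: improvement of \eqref{CLOSE}.}
By \eqref{W}, \eqref{RED} and \eqref{N3},
\begin{align*}
w-\pt y&=v_0-\bar v_0+Gg(v_0)-\gamma(u-u_0)\\
&\quad-\int_0^t\big[u+\Pi+G(f_1(u)-h)\big]\,\d s+\int_0^t\!\!\int_0^1\phi\,\xi^2\,\d\xi\,\d s.
\end{align*}
For radial $\theta$ we have $\|G\theta\|\leq\int_0^1|\theta|r\,\d r$. Hence $\|Gg(v_0)\|\leq C_*$, by
\eqref{KATO} at $t=0$. From \eqref{MEM}, \eqref{CLOSE} and \eqref{L1},
$$\int_0^T\big(\|u\|+\|\Pi\|\big)\,\d t
\leq(1+2\kappa)\int_0^T\|u\|\,\d t+T\big(\kappa\|u_0\|+\sqrt\kappa\,\sigma\big)\leq C_*.$$
The double integral is bounded by $C_*$, owing to \eqref{C6} and \eqref{SMALL}. We conclude that,
pointwise,
$$|w-\pt y|\leq C_*(1+|y|+\bar u_0).$$
Lemma~\ref{LemJ} and \eqref{KATO}, used at times $t$ and $0$, now yield
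$$|\pt u-w|\leq G|g(w)|\leq C_*\int_0^1\big(1+|y|+|\pt y|+\bar u_0\big)^{\rho+1}r\,\d r\leq C_*.$$
Therefore
\begin{equation}
\label{VEL}
|\pt u-\pt y|\leq C_*(M+|y|).
\end{equation}
Integrating in time and using \eqref{L1}, we get $|u-y|\leq\sigma+C_*/M$ on $[0,T]\times[0,1]$. For
$M\geq M_\sigma$ large, this is strictly better than \eqref{CLOSE}. By continuity, \eqref{CLOSE} holds
for every $T<T_z$. Then \eqref{L1} forces $T_z\leq M^{-2}$.

\smallskip
\noindent\emph{Step 3: description of the singularity.}
We let $T\uparrow T_z$ in Proposition~\ref{CASC}. If there were only finitely many times $t_k$, then
$u$ would be bounded by \eqref{C5}, against Proposition~\ref{LOCAL}. So the sequence is infinite and
$m_k\to\infty$. By \eqref{C2} and \eqref{C3},
$$\frac{c\,m_k}{LV_k}\leq T_z-t_k\leq\frac{Cm_k}{LV_k},$$
and in particular $t_k\uparrow T_z$. By \eqref{C4}, \eqref{C5} and \eqref{CLOSE}, for large $k$,
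$$(-1)^ku(t_k,0)\geq m_k/2,\qquad m_k/4\leq\|u(t)\|\leq Cm_k\quad\text{on }[t_k,t_{k+1}].$$
This proves (i).

By \eqref{C5} and \eqref{VEL}, $\pt u$ is bounded on $[0,T_z)\times[\ell\lambda_k,1]$ for each $k$.
Hence $u(t)$ converges locally uniformly away from the origin. By \eqref{C4}, its limit $u_*$ satisfies
$$(-1)^ku_*(\ell\lambda_k)\geq m_k/2-\sigma-1,$$
which gives (ii).

Finally, by \eqref{C1}, at each step $\log m_k$ increases by an amount between $L/(2p+2)$ and
$2L/(p+1)$. At the same time $\log(V_k/m_k)$ increases by $\log L+O(1)$, with an absolute constant in
the remainder. Together with the two-sided bounds above, this proves (iii).
\end{proof}

\section*{Appendix: Some Technical Results}

\subsection*{A.1. The inertia operator}
The first lemma is a consequence of the maximum principle.

\begin{lemmaA}
\label{LemJ}
For every $w\in X$, the equation $v+Gg(v)=w$ has a unique solution $v=J(w)\in X$. The map $J$ is of
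class $\C^1$ and Lipschitz with constant $2$. Moreover,
$$|w-J(w)|\leq G|g(w)|,\qquad\|J(w+G\theta)\|\leq2\|w\|+g^{-1}(\|\theta\|)$$
for all $\theta\in\C(\overline\Omega)$.
\end{lemmaA}

\begin{proof}
In terms of $e=w-v$, the equation becomes $Ae=g(w-e)$ with $e\in H_0^1(\Omega)$. Replace $g$ by a
bounded continuous nondecreasing function which agrees with it on $[-2\|w\|,2\|w\|]$. The modified
problem is solved by minimizing a convex functional. Testing with $(\pm e-\|w\|)_+$ gives
$|e|\leq\|w\|$. So $e$ solves the original problem, and $e\in X$ by elliptic regularity.

Given two solutions, we test the difference of the equations with
$$\big(\pm(e_1-e_2)-\|w_1-w_2\|\big)_+$$
and obtain $\|e_1-e_2\|\leq\|w_1-w_2\|$. This proves uniqueness and the Lipschitz bound. The derivative
of $v\mapsto v+Gg(v)$ is a compact perturbation of the identity, and it is injective because
$g'\geq0$. By the inverse function theorem, $J$ is of class $\C^1$.

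Let $\bar e=G|g(w)|\geq0$. Where $\pm e>\bar e$ we have $\pm g(w-e)\leq|g(w)|$, so testing with
$(\pm e-\bar e)_+$ gives $|e|\leq\bar e$. Lastly, $e=w-J(w+G\theta)$ solves $Ae=g(w-e)-\theta$. Testing
with $(\pm e-\|w\|-g^{-1}(\|\theta\|))_+$ yields the remaining estimate.
\end{proof}

\subsection*{A.2. A local energy inequality}
The second lemma bounds the total impulse exerted by a wall. As before,
$\Phi(y)=\frac\Lambda{p+1}(y_+^{p+1}-1)_+$.

\begin{lemmaA}
\label{LemE}
Let $I=[R_0,R_1]\subset[0,\infty)$, and let $y$ and $\pt y$ be continuous on $[0,\tau]\times I$, with
$y(0,\cdot)\leq1$. Let $\psi$ be a measurable function such that
$$\tfrac12\psi\leq\Lambda y_+^p\one_{\{y>1\}}\leq2\psi,$$
and put $q=\one_I\int_0^t\psi\,\d s$. If $\pt y\leq\frac32-\N q$ on $[0,\tau]\times I$, then for every
$t\leq\tau$ and $R\in I$
$$\int_0^Rq(t,r)r^2\,\d r\leq12R,\qquad\int_{R_0}^R\Phi(y(t,r))r^2\,\d r\leq9R.$$
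\end{lemmaA}

\begin{proof}
Fix $R>0$ in $I$, and call $Q(t)$ and $H(t)$ the two integrals. Both are Lipschitz in $t$ and vanish at
$t=0$. By \eqref{N1}, $\N q(t,r)\geq Q(t)/R$ for $r\leq R$. The quantity
$$B(t)=\int_{R_0}^R\Lambda y_+^p\one_{\{y>1\}}r^2\,\d r$$
lies between $\frac12Q'(t)$ and $2Q'(t)$. Hence, for almost every $t$,
$$H'\leq\Big(\frac32-\frac QR\Big)B\leq3Q'-\frac{QQ'}{2R}.$$
An integration gives $H+Q^2/(4R)\leq3Q$, which implies both estimates.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMQ}
R.O. Ara\'ujo, T.F. Ma, Y. Qin,
{\it Long-time behavior of a quasilinear viscoelastic equation with past history},
J. Differential Equations {\bf 254} (2013), 4066--4087.

\bibitem{BCGS}
K. Buck, A. Carballeira, J. G\'omez-Serrano, J. Shi,
{\it Blow-up for energy supercritical defocusing nonlinear Schr\"odinger equations in dimensions three,
four and five}, arXiv:2609.23685.

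\bibitem{BC}
T. Buckmaster, J. Chen,
{\it Blowup for the defocusing septic complex-valued nonlinear wave equation in $\R^{4+1}$},
arXiv:2410.15619.

\bibitem{CIP}
M. Cadiot, A.D. Ionescu, S. Palasek,
{\it Finite-time blow-up for the real-valued defocusing energy-supercritical NLW}, arXiv:2610.06678.

\bibitem{CC}
A.N. Carvalho, J.W. Cholewa,
{\it Local well posedness, asymptotic behavior and asymptotic bootstrapping for a class of semilinear
evolution equations of the second order in time},
Trans. Amer. Math. Soc. {\bf 361} (2009), 2567--2586.

\bibitem{CCF}
M.M. Cavalcanti, V.N. Domingos Cavalcanti, J. Ferreira,
{\it Existence and uniform decay for a non-linear viscoelastic equation with strong damping},
Math. Methods Appl. Sci. {\bf 24} (2001), 1043--1053.

\bibitem{CMMS}
M. Conti, T.F. Ma, E.M. Marchini, P.N. Seminario Huertas,
{\it Asymptotics of viscoelastic materials with nonlinear density and memory effects},
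J. Differential Equations {\bf 264} (2018), 4235--4259.

\bibitem{CMP1}
M. Conti, E.M. Marchini, V. Pata,
{\it A well posedness result for nonlinear viscoelastic equations with memory},
Nonlinear Anal. {\bf 94} (2014), 206--216.

\bibitem{CMP2}
M. Conti, E.M. Marchini, V. Pata,
{\it Global attractors for nonlinear viscoelastic equations with memory}, arXiv:1309.4595.

\bibitem{DAF}
C.M. Dafermos,
{\it Asymptotic stability in viscoelasticity},
Arch. Rational Mech. Anal. {\bf 37} (1970), 297--308.

\bibitem{KZ}
V. Kalantarov, S. Zelik,
{\it Finite-dimensional attractors for the quasi-linear strongly-damped wave equation},
J. Differential Equations {\bf 247} (2009), 1120--1155.

\bibitem{LIU}
W. Liu,
{\it General decay and blow-up of solution for a quasilinear viscoelastic problem with nonlinear source},
Nonlinear Anal. {\bf 73} (2010), 1890--1904.

\bibitem{MRRS}
F. Merle, P. Rapha\"el, I. Rodnianski, J. Szeftel,
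{\it On blow up for the energy super critical defocusing nonlinear Schr\"odinger equations},
Invent. Math. {\bf 227} (2022), 247--413.

\bibitem{OAI}
OpenAI,
{\it Stable self-similar blowup for a supercritical defocusing Schr\"odinger equation on the torus},
preprint (2026), github.com/openai/math.

\bibitem{SWZ1}
F. Shao, D. Wei, Z. Zhang,
{\it On blow-up for the supercritical defocusing nonlinear wave equation}, arXiv:2405.19674.

\bibitem{SWZ2}
F. Shao, D. Wei, Z. Zhang,
{\it On blow-up for the supercritical defocusing nonlinear scalar wave equation}, arXiv:2610.19757.

\bibitem{SYD}
C. Sun, L. Yang, J. Duan,
{\it Asymptotic behavior for a semilinear second order evolution equation},
Trans. Amer. Math. Soc. {\bf 363} (2011), 6085--6109.

\bibitem{TAO1}
T. Tao,
{\it Finite time blowup for a supercritical defocusing nonlinear wave system},
Anal. PDE {\bf 9} (2016), 1999--2030.

\bibitem{TAO2}
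T. Tao,
{\it Finite time blowup for an averaged three-dimensional Navier--Stokes equation},
J. Amer. Math. Soc. {\bf 29} (2016), 601--674.

\bibitem{WEB}
G.F. Webb,
{\it Existence and asymptotic behavior for a strongly damped nonlinear wave equation},
Canad. J. Math. {\bf 32} (1980), 631--643.

\end{thebibliography}

\end{document}
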